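\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcoro}[introtheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\sigma}

\title[Birkhoff spectra via itineraries]{Birkhoff spectra of almost one-to-one extensions via itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birkhoff spectrum of a subset of a dynamical system consists of all frequencies with which orbits visit it, where limits along subsequences are allowed. Fuhrmann proved that if an almost one-to-one extension of minimal subshifts has at most two points in each fibre, then the set over which the zeroth symbol is ambiguous has a full interval as its spectrum. His proof rests on Bratteli-Vershik representations.

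We give a short and elementary proof. It records visits as $0$-$1$ sequences and finds a sequence of prescribed frequency by one induction on the associated walk. The argument applies to any compact metrisable minimal base, so the corresponding statement for group rotations follows at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}
Let $f$ be a homeomorphism of a compact metrisable space $X$, and let $D\subseteq X$ be closed. Put
\[
 S_D^n(x)=\frac1n\sum_{i=0}^{n-1}\mathbf 1_D(f^ix)
 \qquad\text{and}\qquad
 S_D=\bigcup_{x\in X}\bigcap_{N\in\N}\overline{\{S_D^n(x)\colon n\geq N\}}.
\]
The set $S_D$ is the \emph{Birkhoff spectrum} of $D$. If $D$ is a Cantor set of positive measure and $f$ is an irrational rotation of the circle, then a residual set of points visits $D$ with frequency $0$, while almost every point does so with frequency $\operatorname{Leb}(D)$. Kwietniak asked whether all values in between can occur as well; see the introduction of \cite{Fuhrmann} for the question and its connection with model sets.

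Fuhrmann \cite{Fuhrmann} showed that they can. His main theorem determines $S_D$ for sets $D$ that come from almost $1$-to-$1$ extensions with fibres of size at most two. To prove it, he represents the two systems by compatible Bratteli diagrams, following \cite{HermanPutnamSkau,Sugisaki}, forms a third diagram whose vertices are sets of vertices, and estimates ergodic sums along its paths. We are not aware of another proof. The purpose of this note is to give one that works directly with the sequences $(\mathbf 1_D(f^ix))_{i\geq0}$.

\subsection{Main results}
We prove Fuhrmann's theorem in the following form.

\begin{introtheorem}\label{thm: A}
Let $\pi\colon(\hat X,\hat f)\to(X,f)$ be a factor map onto a minimal system such that
\begin{itemize}
 \item some fibre of $\pi$ is a singleton;
 \item no fibre of $\pi$ has more than two elements.
\end{itemize}
Let $c$ be a continuous map from $\hat X$ to a finite discrete set, and let
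\[
 D=\{x\in X\colon c(y)\neq c(z)\text{ for some }y,z\in\pi^{-1}(x)\}.
\]
Then $S_D=[0,\sup_\mu\mu(D)]$, with $\mu$ ranging over the invariant measures of $(X,f)$.
\end{introtheorem}

For minimal subshifts and $c(y)=y_0$, this is the first theorem in the introduction of \cite{Fuhrmann}. For Bratteli-Vershik systems, with $\pi$ the collapsing map and $c(y)$ the first edge of the path $y$, it is the more general \cite[Theorem~4.9]{Fuhrmann}. We need neither that $X$ is a Cantor set nor that $\hat X$ is minimal.

The proof uses just two properties of $D$. The $0$-$1$ sequences that record visits to $D$ form a closed set, and they contain arbitrarily long runs of zeros with bounded gaps. Given a frequency $\nu$, we view such a sequence as a walk which rises by $1-\nu$ at each one and falls by $\nu$ at each zero. A long run of zeros is a long descent. Going back from the foot of this descent to the last time the walk was as low, we find a long stretch with frequency close to $\nu$. The walk stays at or above its initial height on that stretch, which allows us to repeat the step near its beginning, on a smaller scale.

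Two ideas here are taken from \cite{Fuhrmann}. One is that two distinct points with the same image make up a whole fibre, and so detect every visit to $D$ \cite[Remark~3.7]{Fuhrmann}. The other is to locate the starting point by passing from large scales to small ones, and then to use compactness \cite[Lemma~4.7]{Fuhrmann}. What is new is Lemma~\ref{lem: finitary}, which achieves this for a single sequence, without towers and without alternating between upper and lower estimates. Its choice of a last crossing is the familiar device behind Riesz's rising sun lemma. The orbit we start from is supplied by a lemma of Peres \cite{Peres}, and the word \emph{heavy} is borrowed from Ralston \cite{Ralston}. No result of \cite{Fuhrmann} is used in our proofs.

Since $X$ may itself be a group, we also recover the second assertion of \cite[Theorem~6.1]{Fuhrmann}, whose original proof passes through an auxiliary symbolic factor.

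\begin{introcoro}\label{cor: B}
Consider a factor map $\pi$ from a subshift $(\Sigma,\s)$ onto a minimal rotation of a compact metrisable abelian group $\T$ with normalised Haar measure $m$. Assume that some fibre is a singleton and that no fibre has more than two elements. For each letter $i$, let $W_i=\pi(\{y\in\Sigma\colon y_0=i\})$, and let $\partial W=\bigcup_i\partial W_i$. Then $S_{\partial W}=[0,m(\partial W)]$.
\end{introcoro}

We do not revisit the constructions of examples in \cite[Theorems~3.10 and~5.2]{Fuhrmann}, which are independent of Theorem~\ref{thm: A}.

\subsection{Outline}
Section~\ref{sec: preliminaries} fixes notation and recalls two facts about invariant measures, with proofs. The two properties of $D$ are established in Section~\ref{sec: itineraries}. Section~\ref{sec: main} contains the induction and the proof of Theorem~\ref{thm: A}, and Section~\ref{sec: application} deduces Corollary~\ref{cor: B}.

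\section{Preliminaries}\label{sec: preliminaries}
The only outside results we use are Birkhoff's Ergodic Theorem and basic properties of weak-* convergence, for which see \cite{Walters}.

\subsection{Basic notions}
By a \emph{system} $(X,f)$ we mean a homeomorphism $f$ of a non-empty compact metrisable space $X$. It is \emph{minimal} if all orbits are dense. A \emph{factor map} $\pi\colon(\hat X,\hat f)\to(X,f)$ is a continuous surjection with $\pi\circ\hat f=f\circ\pi$, and its \emph{fibres} are the sets $\pi^{-1}(x)$. Invariant measures are Borel probability measures.

Let $\Omega=\{0,1\}^{\Z_{\geq0}}$, with the product topology and the left shift $\s$. For $a\in\Omega$ and $n\in\N$, write $S^n(a)=\frac1n\sum_{i=0}^{n-1}a_i$. Given $D\subseteq X$, the \emph{itinerary} of $x\in X$ is
\[
 \iota(x)=(\mathbf 1_D(f^ix))_{i\geq0}\in\Omega.
\]
Thus $S^n_D(x)=S^n(\iota(x))$ and $\iota(fx)=\s\iota(x)$.

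\subsection{Invariant measures and visiting frequencies}
Both parts of the next statement are known. The second is Peres's lemma \cite{Peres}, in the version for closed sets found in \cite{Ralston}, applied to a maximising measure.

\begin{prop}\label{prop: measures}
Let $(X,f)$ be a system, let $D\subseteq X$ be closed, and let $\beta$ be the supremum of $\mu(D)$ over all invariant measures $\mu$. Then
\begin{enumerate}[(i)]
 \item $S_D\subseteq[0,\beta]$;
 \item there is $x\in X$ with $S_D^n(x)\geq\beta$ for all $n\in\N$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose $S_D^{n_j}(x)\to\nu$, where $n_j\to\infty$. Along a subsequence, the measures $\frac1{n_j}\sum_{i<n_j}\delta_{f^ix}$ converge to an invariant measure $\mu$. Since $D$ is closed, $\nu\leq\mu(D)$ by the Portmanteau Theorem.

(ii) For $\nu<\beta$, the set $K_\nu=\{x\colon S_D^n(x)\geq\nu\text{ for all }n\in\N\}$ is closed, because $\mathbf 1_D$ is upper semicontinuous. Birkhoff's Ergodic Theorem, applied to an invariant measure with $\mu(D)>\nu$, yields $x$ with $\lim_nS_D^n(x)>\nu$. The sums $\sum_{i<n}(\mathbf 1_D(f^ix)-\nu)$ then tend to infinity, so they attain their minimum at some $n=s\geq0$, and $f^sx\in K_\nu$. The sets $K_\nu$ are thus non-empty, compact and nested. Any point of their intersection will do.
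\end{proof}

\section{Almost one-to-one extensions and their itineraries}\label{sec: itineraries}
In this section, $\pi$, $c$ and $D$ are as in Theorem~\ref{thm: A}. Fix $x_*\in X$ whose fibre is a singleton. As $f$ and $\hat f$ are invertible, $\hat f^i$ maps the fibre over $x$ onto the fibre over $f^ix$. In particular, the orbit of $x_*$ avoids $D$, so $\iota(x_*)=000\ldots$

\begin{lem}\label{lem: closed}
The sets $D\subseteq X$ and $\iota(X)\subseteq\Omega$ are closed.
\end{lem}
\begin{proof}
On the compact set $R=\{(y,z)\in\hat X^2\colon\pi(y)=\pi(z)\}$, define a continuous map $\Delta\colon R\to\Omega$ by
\[
 \Delta(y,z)_i=1\quad\Longleftrightarrow\quad c(\hat f^iy)\neq c(\hat f^iz).
\]
The set $D$ is the image of the compact set $\{(y,z)\in R\colon\Delta(y,z)_0=1\}$ under $(y,z)\mapsto\pi(y)$, and hence closed.

Whenever $\pi^{-1}(x)=\{y,z\}$, possibly with $y=z$, we have $\iota(x)=\Delta(y,z)$. Every fibre has this form, so $\iota(X)\subseteq\Delta(R)$. Conversely, let $(y,z)\in R$. If $y\neq z$, then $\{y,z\}$ is a whole fibre and $\Delta(y,z)=\iota(\pi(y))$. If $y=z$, then $\Delta(y,z)=\iota(x_*)$. So $\iota(X)=\Delta(R)$, which is compact.
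\end{proof}

\begin{lem}\label{lem: zeros}
For each $h\in\N$ there is $\ell\in\N$ such that any $\ell$ consecutive entries of any itinerary include $h$ consecutive zeros.
\end{lem}
\begin{proof}
The set $U=X\setminus\bigcup_{i=0}^{h-1}f^{-i}D$ is open and contains $x_*$. By minimality and compactness, finitely many of the sets $f^{-j}U$ $(j\in\Z)$ cover $X$. Applying a power of $f$, we get $X=\bigcup_{j=0}^Nf^{-j}U$ for some $N$. Take $\ell=N+h$.
\end{proof}

\section{Long runs of zeros imply maximal Birkhoff spectrum}\label{sec: main}
We first prove a finitary statement about a single sequence. Theorem~\ref{thm: A} then follows by compactness.

Fix $\nu\in(0,1]$ and $a\in\Omega$. Let $\ell_0=1$, and suppose that $\ell_1,\ell_2,\ldots\in\N$ are such that, for every $k\geq1$,
\begin{equation}\label{eq: scales}
 \text{any $\ell_k$ consecutive entries of $a$ include $(k+1)\ell_{k-1}$ consecutive zeros.}
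\end{equation}
Our targets are the sets
\[
 F_k=\{b\in\Omega\colon|S^n(b)-\nu|\leq1/k\text{ for some $n$ with }k\leq n\leq\ell_k\}\qquad(k\geq1).
\]
They are closed, since membership in $F_k$ depends only on the first $\ell_k$ entries.

Consider the walk
\[
 w(n)=\sum_{i=0}^{n-1}(a_i-\nu)\qquad(n\geq0).
\]
It rises by at most $1$ in each step, and it falls strictly at each zero of $a$. We call an interval $[r,r']$ of non-negative integers \emph{heavy} if $w(n)\geq w(r)$ for all $n\in[r,r']$.

\begin{lem}\label{lem: finitary}
Let $k\geq0$. Every heavy interval $[r,r+\ell_k]$ contains a time $t$ such that $\s^ta\in F_j$ for all $1\leq j\leq k$.
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$, take $t=r$. Now let $k\geq1$, and write $\ell=\ell_{k-1}$.

By \eqref{eq: scales}, the walk is strictly decreasing on some $[p,q]\subseteq[r,r+\ell_k]$ with $q-p=(k+1)\ell$. Let $s$ be the last time in $[r,q-1]$ with $w(s)\leq w(q)$. Such a time exists, as $w(r)\leq w(q)$ by heaviness. Since $w>w(q)$ on $[p,q-1]$, we have $s<p$, and so
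\[
 q-s>(k+1)\ell.
\]
By the choice of $s$, we have $w\geq w(q)\geq w(s)$ on $[s+1,q]$. Hence $[s,q]$ is heavy and
\[
 w(s)\leq w(q)\leq w(s+1)\leq w(s)+1.
\]

In particular, $[s,s+\ell]$ is heavy. By the induction hypothesis, it contains a time $t$ with $\s^ta\in F_j$ for all $1\leq j\leq k-1$. Both $w(t)$ and $w(q)$ lie between $w(s)$ and $w(s)+\ell$, while $n=q-t$ satisfies $k\ell\leq n\leq\ell_k$. Therefore
\[
 |S^n(\s^ta)-\nu|=\frac{|w(q)-w(t)|}{n}\leq\frac{\ell}{k\ell}=\frac1k.
\]
So $\s^ta\in F_k$ as well, and $t\in[s,q]\subseteq[r,r+\ell_k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Let $\beta=\sup_\mu\mu(D)$. The set $D$ is closed by Lemma~\ref{lem: closed}, so $S_D\subseteq[0,\beta]$ by Proposition~\ref{prop: measures}(i). The point $x_*$ shows that $0\in S_D$.

Let $\nu\in(0,\beta]$. Proposition~\ref{prop: measures}(ii) provides an itinerary $a$ with $S^n(a)\geq\nu$ for all $n\in\N$. This means that every interval $[0,n]$ is heavy. Using Lemma~\ref{lem: zeros}, choose $\ell_1,\ell_2,\ldots$ recursively so that \eqref{eq: scales} holds. All shifts of $a$ are itineraries, so Lemma~\ref{lem: finitary} gives
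\[
 \iota(X)\cap F_1\cap\ldots\cap F_k\neq\emptyset\qquad(k\in\N).
\]
As $\iota(X)$ is compact by Lemma~\ref{lem: closed}, there is $x\in X$ whose itinerary lies in every $F_k$. For each $k$, we thus have some $n\geq k$ with $|S_D^n(x)-\nu|\leq1/k$. Hence $\nu\in S_D$.
\end{proof}

\begin{rem}
The bound on the size of the fibres served only to show that $\iota(X)$ is closed. If fibres may have three points, a sequence of fibres can converge to just two points of a three-point fibre, and the third point can cause further visits to $D$. The conclusion of Theorem~\ref{thm: A} may then fail \cite[Theorem~5.2]{Fuhrmann}.
\end{rem}

\section{Application to almost automorphic subshifts}\label{sec: application}
For minimal $\Sigma$, the sets $W_i$ in Corollary~\ref{cor: B} form the separating cover associated with $\pi$ in the sense of Paul \cite{Paul}. All we have to do is identify their boundaries with $D$.

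\begin{proof}[Proof of Corollary~\ref{cor: B}]
Apply Theorem~\ref{thm: A} with $X=\T$, $\hat X=\Sigma$ and $c(y)=y_0$, so that $D=\bigcup_{i\neq j}W_i\cap W_j$. Haar measure is the only invariant measure of a minimal rotation, and hence $S_D=[0,m(D)]$.

The finitely many closed sets $W_i$ cover $\T$. A point of $\partial W_i$ therefore lies both in $W_i$ and in some other $W_j$, which gives $\partial W\subseteq D$. Conversely, a point of $W_i\cap W_j$ $(i\neq j)$ outside $\partial W$ would be interior to both sets, and thus to $D$. This is impossible, since the dense orbit of $x_*$ avoids $D$. So $D=\partial W$.
\end{proof}

\end{document}
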